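\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\title{\scshape Creating many giants online}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random edges of $K_n$ arrive one by one, and a player must give each of them one of $r$ colours on arrival. Bohman, Frieze, Krivelevich, Loh and Sudakov showed that the number of edges needed to create a giant component in every colour lies between $\Omega(n\log r)$ and $O(n\sqrt r)$, and asked whether there is a lower bound of the form $r^an$ with $a>0$.

We answer this question in the negative and locate the threshold at
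\[
\frac n2\big(\log r-\log\log r-(\log 2)\log^* r+O(1)\big).
\]
The same proof determines how fast a giant component can be created in the Achlioptas process with many choices. Our strategy resembles a device that Burova and Lichev used in the semi-random tree process.
\end{abstract}

\section{Introduction}

Consider the following one-player game. Uniformly random edges of $K_n$ are presented one at a time to a player, called Builder, who must immediately give each of them one of $r$ colours. Builder wants every colour class to contain a \emph{giant}, that is, a connected component of order linear in $n$. When $r=1$ there is nothing to decide, and the giant appears after $(1+o(1))n/2$ edges by the theorem of Erd\H{o}s and R\'enyi~\cite{ER}.

The game was introduced by Bohman, Frieze, Krivelevich, Loh and Sudakov~\cite{BFKLS}, who studied both the creation and the avoidance of monochromatic giants (for offline avoidance, see also~\cite{SST}). For large $r$, they proved that online creation requires $\Omega(n\log r)$ edges and that $O(n\sqrt r)$ edges are enough. They posed the problem of closing this gap, and asked in particular whether $r^an$ edges are necessary for some constant $a>0$. To our knowledge, neither order of magnitude has been improved since.

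A related game is the Achlioptas process, in which Builder keeps one out of $\ell$ random edges at each round. For $\ell=2$, the giant can be delayed~\cite{BF,SW} as well as accelerated~\cite{BK,FGS}. We know of no earlier determination of the best possible acceleration for large $\ell$. We treat the two games together.

\begin{definition}[The $(r,\ell)$-process]
Fix integers $r,\ell\ge 1$. At each round, Builder is offered $\ell$ independent uniformly random edges of $K_n$, builds one of them and gives it a colour in $[r]$. We write $G_i$ for the graph on $[n]$ formed by the edges of colour $i$, and set $R=r\ell$.
\end{definition}

This is an instance of the general semi-random process of Burova and Lichev~\cite{BL}, with ground set $E(K_n)\times[r]$. Our strategy resembles a step in their construction of a perfect matching in the semi-random tree process. When few vertices remain unmatched, an edge between two of them is rarely offered. They therefore first grow a star at each leftover vertex on one side, which is cheap because only one end of each new edge is tightly constrained. The stars then provide many more ways to make the missing connections. Our strategy turns every new leaf into a new centre, so that the targets grow exponentially. Frieze, Krivelevich and Michaeli~\cite{FKM} use trees of bounded depth in a similar way to close short cycles on a budget.

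\paragraph{Notations.} Logarithms are natural, and $\log^* x$ is the number of times $\log$ must be applied to $x$ to obtain a number at most $1$. The parameters $r$ and $\ell$ are fixed while $n\to\infty$, and \emph{whp} means with probability $1-o(1)$. An \emph{absolute} constant depends on none of $r,\ell,n$. Integer parts of quantities linear in $n$ are omitted.

\paragraph{Formal description of the process.} A \emph{strategy} is a possibly randomised rule that selects the edge and its colour from the history and the current offer. We let the rounds take place at the points of an independent Poisson process of rate $(n-1)/(2\ell)$, which Builder can simulate. Each pair of vertices is then offered $1/n$ times per unit of time on average, and whp there are $(\tau+o(1))n/(2\ell)$ rounds by a fixed time $\tau$. In particular, under any strategy,
\begin{equation}\label{eq:rate}
\text{each pair of vertices is added to $G_i$ at rate at most $1/n$.}
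\end{equation}
The \emph{drift} of a process is its derivative between rounds plus the rate of the rounds times its conditional expected jump.

\subsection{Our results}

Define
\[
t(R)=\log R-\log\log R-(\log 2)\log^* R .
\]

\begin{theorem}\label{thm:main}
There are absolute constants $C,c,R_0>0$ such that the following holds for the $(r,\ell)$-process whenever $R=r\ell\ge R_0$.
\begin{enumerate}[(i)]
\item\label{pt:lower} For every strategy, whp after $(t(R)-C)\frac{n}{2\ell}$ rounds at least half of the colours have no component of order more than $n^{1/10}$.
\item\label{pt:upper} There is a strategy such that whp after $(t(R)+C)\frac{n}{2\ell}$ rounds every colour has a component of order at least $cn/R$.
\end{enumerate}
\end{theorem}

The case $\ell=1$ solves the problem from~\cite{BFKLS}. Equivalently, the largest number of colours in which Builder can create giants with $tn/2$ edges is of order $te^t2^{\log^*t}$. The case $r=1$ shows that the optimal number of rounds in the Achlioptas process is $(t(\ell)+O(1))n/(2\ell)$. The theorem also holds when edges are drawn without repetition, since the probability that $O(n)$ random edges are distinct is bounded away from zero. We do not determine the bounded term, and in particular the exact thresholds for small $r$ and $\ell$ remain open.

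Here is an informal account of the three terms when $\ell=1$. A monochromatic tree that receives all edges at its vertices grows like $e^\tau$. The colours can grow such trees simultaneously until each occupies about $n/r$ vertices, and trees covering $n/r$ vertices merge into a giant in bounded time once their order is about $r$. This explains the term $\log r$. Keeping only the rare trees that reach order about $\log r$ in the first unit of time saves $\log\log r$. Finally, two trees of the same colour occasionally meet early and form a tree twice as large as the others. By collecting these, Builder can trade $e^Un/r^2$ trees per colour for $\sqrt U\, n/r^2$ trees of nearly double the order. This trade can be repeated $\log^*r-O(1)$ times.

As in~\cite{BFKLS,BK,SW}, the lower bound is proved by following the sum of the squared component orders. To reach the precision above, we combine it with a sequence of potentials, one for each doubling.

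\paragraph{Plan of the paper.} Section~\ref{sec:prelim} collects standard facts and analyses the rule by which the trees grow. Section~\ref{sec:proofs} contains the proofs of the two parts of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Probabilistic preliminaries}

\begin{lemma}\label{lem:mart}
Let $X$ be an adapted process on a bounded time interval which is continuously differentiable between rounds and jumps by at most $n^{-2/3}$ at each round. Then whp, uniformly over the interval, the increments of $X$ differ from the integrals of its drift by $o(1)$. The same holds for $X$ stopped at a stopping time.
\end{lemma}
\begin{proof}
The difference is a martingale whose expected quadratic variation is $O(n\cdot n^{-4/3})=o(1)$. Apply Doob's $L^2$ inequality.
\end{proof}

\begin{lemma}[see~\cite{ER}]\label{lem:ER}
Suppose that $B\to\infty$ and $Bp\to\lambda\in(0,\infty)$. Then whp $G(B,p)$ has $(\lambda e^{-2\lambda}/2+o(1))B$ isolated edges. If $\lambda\ge2$, then whp it has a component of order at least $B/2$.
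\end{lemma}

A \emph{Yule process} of rate $\alpha$ starts at $1$ and jumps from $j$ to $j+1$ at rate $\alpha j$. Its value at time $\tau$ is at least $s$ with probability $(1-e^{-\alpha\tau})^{s-1}$; see~\cite[Chapter III]{AN}.

\subsection{The spreading algorithm}

A \emph{bundle} of colour $i$ is a set of vertices contained in one component of $G_i$. It need not induce a connected graph, so any subset of a bundle is a bundle. Builder maintains a family of pairwise disjoint bundles, divided into a bounded number of \emph{teams}. The bundles of a team have the same colour, and each team has a positive integer \emph{rank}. A vertex has the colour and the rank of its team. Vertices outside the family have rank $0$.

\begin{algorithm}[Spreading]\label{alg}
\emph{At each round, list the ends of the offered edges in order. Let $v$ be the first one of highest rank, and let $vv'$ be the corresponding edge. Then:
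\begin{itemize}
\item build $vv'$ in the colour of $v$, or in any colour if $v$ has rank $0$;
\item if $v'$ has smaller rank than $v$, move $v'$ into the bundle of $v$.
\end{itemize}}
\end{algorithm}

Bundles remain bundles under this rule, although some may become empty. We run the algorithm in \emph{phases} of bounded length, and each phase starts by distributing bundles to new teams. At a bounded number of fixed times during a phase, Builder may also make a \emph{transfer}: form new bundles from the vertices of one team and give them to another team.

A bundle given to a team at time $\sigma$ with $s$ vertices has \emph{nominal size} $se^{\tau-\sigma}$ at every time $\tau\ge\sigma$ of the phase, whatever happens to its vertices. For a team $X$, let $m_X(\tau)n$ be its number of vertices and let $\bar m_X(\tau)n$ be the total nominal size of its bundles. The \emph{load} of $X$ is
\[
\nu_X(\tau)=\ell\sum_{X':\ \operatorname{rank}(X')\ge \operatorname{rank}(X)}\bar m_{X'}(\tau).
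\]
We also write $M_X(\tau)$ for the proportion of vertices whose rank is at least that of $X$.

\begin{lemma}\label{lem:growth}
Whp $\ell M_X\le\nu_X+o(1)$ for every team $X$ throughout the phase. Moreover, whp the following holds for all $X$ and $\tau$ such that nothing has been transferred out of $X$ before time $\tau$:
\begin{enumerate}[(i)]
\item $m_X(\tau)\ge(1-2\nu_X(\tau))\bar m_X(\tau)-o(1)$;
\item for every $h>0$, at most $(h\nu_X(\tau)\bar m_X(\tau)+o(1))n$ vertices leave $X$ during $(\tau-h,\tau]$.
\end{enumerate}
\end{lemma}
\begin{proof}
We drop the index $X$. The team gains vertices at rate at most $mn$ and loses them at rate at most $Mmn$. An offered edge from $X$ to a vertex of smaller rank produces a gain whenever the other $\ell-1$ edges avoid all vertices of rank at least that of $X$. This has probability at least $1-2(\ell-1)M$. Hence
\begin{equation}\label{eq:gain}
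\text{each vertex of $X$ recruits new vertices at rate at least $1-(2\ell-1)M$,}
\end{equation}
and between transfers the drift of $e^{-\tau}m$ lies in $[-2\ell Me^{-\tau}m,\,0]$.

A transfer into $X$ increases $m$ and $\bar m$ by the same amount, and a transfer out of $X$ only decreases $m$. By Lemma~\ref{lem:mart}, whp $m\le\bar m+o(1)$ for all teams, which gives $\ell M\le\nu+o(1)$. The drift of $e^{-\tau}m$ is therefore at least $-2\nu e^{-\tau}\bar m-o(1)$. The function $e^{-\tau}\bar m$ is non-decreasing. The integral of $\nu$ up to time $\tau$ is at most $\nu(\tau)$, since every nominal size grows exponentially. Now Lemma~\ref{lem:mart} gives (i). Applied to the number of departures divided by $n$, it gives (ii).
\end{proof}

Edges inside a team do not move any vertex, but they do join bundles together. The next lemma extracts a binomial random graph from them.

\begin{lemma}\label{lem:harvest}
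Fix $\eps\in(0,1/100]$ and a time $\tau$ at least $\eps$ after the start of the phase. Suppose that $X$ consists of $N=\Theta(n)$ bundles given to it at the start, each of nominal size $z\ge1/\eps$ at time $\tau$. Suppose also that nothing is transferred out of $X$ before time $\tau$, that there is no transfer during $(\tau-\eps,\tau)$, and that $\nu_X(\tau)\le\eps$. Set
\[
s=\lfloor(1-5\eps)z\rfloor\ge(1-6\eps)z .
\]
Then whp at time $\tau$ there are $\eps N$ disjoint sets of $s$ vertices, called \emph{blocks}, each inside a bundle of $X$. The graph on the blocks formed by the edges in the colour of $X$ can be coupled so that whp it contains $G(\eps N,1-e^{-\eps s^2/(2n)})$.
\end{lemma}
\begin{proof}
Call a vertex \emph{steady} if it belongs to $X$ throughout $[\tau-\eps,\tau]$. A steady vertex does not change its bundle during this interval. By Lemma~\ref{lem:growth}, whp the number of steady vertices is at least
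\[
(1-2\eps)e^{-\eps}Nz-\eps^2Nz-o(n)\ge(1-4\eps)Nz .
\]
Cut the steady part of each bundle into sets of size $s$, leaving fewer than $s$ vertices over. This gives at least $((1-4\eps)Nz-Ns)/s\ge\eps N$ blocks.

Each possible offer, viewed as an ordered $\ell$-tuple of edges, arrives according to its own Poisson process. Condition on the past up to time $\tau-\eps$ and on the evolution of all bundles during $[\tau-\eps,\tau]$. This determines the blocks. The arrivals of offers at times when they would leave the bundles unchanged still form independent Poisson processes with the original rates.

For steady vertices $v,v'$, consider the offers that consist of $vv'$ and $\ell-1$ edges avoiding all vertices of rank at least that of $X$. Such an offer leaves the bundles unchanged, and $vv'$ is built in the colour of $X$. Whp $\ell M_X\le1/4$ throughout the interval, and then these offers arrive at total rate at least $1/(2n)$. Different pairs $vv'$ correspond to disjoint sets of offers. Thus pairs of blocks are joined independently, each with probability at least $1-e^{-\eps s^2/(2n)}$.
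\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

It suffices to prove Theorem~\ref{thm:main} at the times $t(R)\pm C$, since returning to rounds changes $C$ by at most $1$.

\subsection{Proof of Theorem~\ref{thm:main}~(\ref{pt:lower})}

We use absolute constants $U_*,\delta,C,R_0$, chosen in this order, where $\delta\le1/4$ is small and the others are large. Set $t=t(R)-C$. For a time $\tau\le t$, we always write $u=t-\tau$ for the remaining time.

Fix a strategy and a colour. Sums over $D$ run over the components of this colour. Define
\[
Y(\tau)=\frac1n\sum_{|D|\ge2}|D|^2,\qquad y(u)=\delta(2+u)^2e^{-u}\le 1 .
\]
Let $\zeta$ be the first time at which $Y(\tau)\ge y(u)$, or some component has order more than $n^{1/10}$, or $\tau=t$. We will show that whp, for at least half of the colours, neither of the first two alternatives occurs by time $t$.

\begin{lemma}\label{lem:small}
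Whp all components have order at most $n^{1/10}$ at time $\zeta$.
\end{lemma}
\begin{proof}
Set $S_p=n^{-1}\sum_D|D|^p$, so that $S_2\le2$ before time $\zeta$. By~\eqref{eq:rate}, two components of orders $a$ and $b$ merge at rate at most $ab/n$. Since $p\mapsto S_p$ is log-convex, the drift of $S_{20}$ before time $\zeta$ is at most
\[
\frac12\sum_{j=1}^{19}\binom{20}{j}S_{j+1}S_{21-j}\le2^{19}S_2S_{20}\le2^{20}S_{20}.
\]
Hence $\mathbb E S_{20}(\zeta)\le\exp(2^{20}t)$. A component of order more than $n^{1/10}$ forces $S_{20}>n$, so Markov's inequality completes the proof.
\end{proof}

We now introduce potentials that measure the contribution of unusually large components. Let
\[
\psi(z)=\begin{cases}e^z,&z\le0,\\ 1+z+z^2/2,&z\ge0,\end{cases}
\qquad\qquad x=x(\tau)=-\log\big(1-e^{-\tau}/2\big).
\]
Then $\psi''(z)=\min\{1,e^z\}\le\psi'(z)$, while $x'=-(e^x-1)$ and $e^{-\tau}/2\le x\le e^{-\tau}$. For $\Lambda\ge1$, set
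\[
P_\Lambda(\tau)=\frac{e^{2t}}n\sum_D\psi(x|D|-\Lambda),\qquad Y_{>\Lambda}(\tau)=\frac1n\sum_{x|D|>\Lambda}|D|^2 .
\]
The sum defining $P_\Lambda$ includes the isolated vertices. Note that $P_\Lambda$ is decreasing in $\Lambda$ and that $P_\Lambda(0)=2e^{2t-\Lambda}$.

Let $\eps\in(0,1]$. If $x|D|>(1+\eps)\Lambda$, then $x|D|-\Lambda\ge\eps x|D|/2$, and so $\psi(x|D|-\Lambda)\ge\eps^2e^{-2\tau}|D|^2/32$. Therefore
\begin{equation}\label{eq:tail}
Y_{>(1+\eps)\Lambda}\le32\eps^{-2}e^{-2u}P_\Lambda .
\end{equation}
Up to time $\zeta$, the jumps of $Y$ and $P_\Lambda$ are $O(n^{-4/5})$, so Lemma~\ref{lem:mart} applies to both.

\begin{lemma}\label{lem:drift}
Let $\Lambda\ge1$, $\eps\in(0,1]$ and $\Lambda'=2(1+2\eps)\Lambda$. Then
\begin{align}
\text{the drift of $P_\Lambda$ is at most }\ &\tfrac12e^{2u}Y^2,\label{eq:d1}\\
\text{the drift of $P_{\Lambda'}$ is at most }\ &32\eps^{-2}YP_\Lambda+\tfrac12e^{2u-2\eps\Lambda}Y^2.\label{eq:d2}
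\end{align}
\end{lemma}
\begin{proof}
Write $z_D=x|D|-\Lambda$. Between rounds, $\psi(z_D)$ decreases at rate $(e^x-1)|D|\psi'(z_D)$. An isolated vertex is joined to $D$ at rate at most $|D|$. Since $\psi''\le\psi'$, this increases the sum defining $P_\Lambda$ by at most
\[
\psi(z_D+x)-\psi(z_D)\le(e^x-1)\psi'(z_D).
\]
These two contributions to the drift thus have a non-positive sum.

It remains to consider merges of components of orders $a,b\ge2$. The function $f(s)=\psi(xs-\Lambda)$ is positive and $f''$ is non-decreasing, so
\[
f(a+b)-f(a)-f(b)\le\int_0^a\!\!\int_0^bf''(\alpha+\beta)\,d\beta\,d\alpha\le x^2ab\,\psi''(x(a+b)-\Lambda).
\]
Hence the drift of $P_\Lambda$ is at most
\begin{equation}\label{eq:merge}
\frac{e^{2u}}{2n^2}\sum_{|D|,|D'|\ge2}|D|^2|D'|^2\,\psi''\big(x|D|+x|D'|-\Lambda\big).
\end{equation}
Using $\psi''\le1$ gives~\eqref{eq:d1}. For~\eqref{eq:d2}, apply~\eqref{eq:merge} with $\Lambda'$ in place of $\Lambda$. If both $x|D|$ and $x|D'|$ are at most $(1+\eps)\Lambda$, then the factor $\psi''$ is at most $e^{-2\eps\Lambda}$. The remaining pairs contribute at most $e^{2u}YY_{>(1+\eps)\Lambda}$, which we bound by~\eqref{eq:tail}.
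\end{proof}

The next lemma is the source of the iterated logarithm. One doubling of $\Lambda$ keeps the potential small while the remaining time falls from $U$ to $20\log U$.

\begin{lemma}\label{lem:levels}
There are an absolute constant $C_1$, independent of $\delta$, and a number $\Lambda\in[1,4t\,2^{\log^*t}]$ such that whp $P_\Lambda(\tau)\le C_1\delta^2$ for all $\tau\le\zeta$.
\end{lemma}
\begin{proof}
Set $U_0=t$ and $\Lambda_0=3t$. As long as $U_j>U_*$, define
\[
U_{j+1}=20\log U_j,\qquad\eps_j=U_j^{-1/2},\qquad\Lambda_{j+1}=2(1+2\eps_j)\Lambda_j .
\]
Let $J$ be the first index with $U_J\le U_*$. For $j<J$ we have $U_{j+1}/40\le\log(U_j/40)$, whence $J\le\log^*t$. We also have $U_{j+1}\le U_j/4$, so $\sum_{j<J}\eps_j\le2U_*^{-1/2}$. For large $U_*$, it follows that $\Lambda_J\le4t\,2^{J}$ and that
\[
\beta_j:=\delta^2\Big(\frac12+\sum_{i<j}\frac1{U_i}\Big)\le\delta^2\qquad\text{for all }j\le J.
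\]

We show by induction on $j$ that whp
\begin{equation}\label{eq:ind}
P_{\Lambda_j}(\tau)\le\beta_j\quad\text{for all $\tau\le\zeta$ with $u\ge U_j$.}
\end{equation}
For $j=0$, this says that $2e^{-t}\le\delta^2/2$, which holds when $R_0$ is large. Assume~\eqref{eq:ind} for some $j<J$ and write $U=U_j$. When $u\ge U$, we have $P_{\Lambda_{j+1}}\le P_{\Lambda_j}\le\beta_j$.

Now consider the times $\tau\le\zeta$ with $U_{j+1}\le u\le U$. Since $Y\le y(u)$ before time $\zeta$, the bound~\eqref{eq:d1} and Lemma~\ref{lem:mart} give
\[
P_{\Lambda_j}(\tau)\le\delta^2+\tfrac12\delta^2U(2+U)^4+o(1)\le\delta^2U^5 .
\]
In this range $e^{-u}\le U^{-20}$, and moreover $2\eps_j\Lambda_j\ge6\sqrt U$. By~\eqref{eq:d2}, the drift of $P_{\Lambda_{j+1}}$ is at most
\[
32U\cdot\delta(2+U)^2U^{-20}\cdot\delta^2U^5+\tfrac12\delta^2(2+U)^4e^{-6\sqrt U}\le\delta^2U^{-3}.
\]
Integrating over a time at most $U$ yields $P_{\Lambda_{j+1}}\le\beta_j+\delta^2U^{-2}+o(1)\le\beta_{j+1}$, which completes the induction.

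Take $\Lambda=\Lambda_J$. By~\eqref{eq:d1}, whp $P_\Lambda$ increases by at most $\frac12\delta^2U_*(2+U_*)^4+o(1)$ during the last $U_J\le U_*$ units of time. Together with~\eqref{eq:ind}, this proves the lemma.
\end{proof}

So far we have only used~\eqref{eq:rate}. We now use the fact that the colours have to share the rounds.

\begin{proof}[Proof of Theorem~\ref{thm:main}~(\ref{pt:lower})]
For the fixed colour, let $A(\tau)$ be the sum of $e^\sigma/n$ over all times $\sigma\le\tau$ at which an edge of this colour is built. Take $\Lambda$ from Lemma~\ref{lem:levels}. The edges that increase $Y$ are of three kinds.
\begin{itemize}
\item Edges joining an isolated vertex to a component of order $a\le2\Lambda/x$. Such an edge built at time $\sigma$ increases $Y$ by at most $4a/n\le16\Lambda e^\sigma/n$. In total they contribute at most $16\Lambda A(\tau)$.
\item Edges joining an isolated vertex to a larger component. Their contribution to the drift of $Y$ is at most $3Y_{>2\Lambda}$, which is at most $96e^{-2u}P_\Lambda$ by~\eqref{eq:tail}.
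\item Edges joining two components of order at least $2$. Their contribution to the drift is at most $Y^2$.
\end{itemize}
By Lemmas~\ref{lem:mart} and~\ref{lem:levels}, whp for all $\tau\le\zeta$,
\[
Y(\tau)\le16\Lambda A(\tau)+\delta^2\int_u^t\big(96C_1+(2+s)^4\big)e^{-2s}\,ds+o(1)\le16\Lambda A(\tau)+C_2\delta^2e^{-u},
\]
where $C_2$ is an absolute constant independent of $\delta$. We choose $\delta\le1/C_2$, so that
\begin{equation}\label{eq:Y}
Y(\tau)\le16\Lambda A(\tau)+y(u)/4 .
\end{equation}
Since $r$ is fixed, whp~\eqref{eq:Y} and the conclusion of Lemma~\ref{lem:small} hold for all colours.

The sum of $A(\tau)$ over all colours depends only on the times of the rounds. By Lemma~\ref{lem:mart}, whp it is at most $e^\tau/\ell$ for all $\tau\le t$. Call a colour \emph{frugal} if
\[
A(t-k)\le2(2+k)^2e^{t-k}/R\qquad\text{for every integer }k\in[0,t].
\]
At most $r/(2(2+k)^2)$ colours violate this for a given $k$, so at least half of the colours are frugal. For a frugal colour, taking $k=\lfloor u\rfloor$ gives
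\[
16\Lambda A(\tau)\le\frac{32\Lambda e^{t+1}}{\delta R}\,y(u)\le\frac{128e}{\delta}\cdot\frac{te^t2^{\log^*t}}{R}\,y(u)\le\frac{128e^{1-C}}{\delta}\,y(u)\le\frac{y(u)}2 ,
\]
provided that $C$ is large. By~\eqref{eq:Y}, such a colour satisfies $Y(\zeta)<y(t-\zeta)$. In view of Lemma~\ref{lem:small}, it has $\zeta=t$ and no component of order more than $n^{1/10}$ at time $t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}~(\ref{pt:upper})}

Between phases, we describe Builder's position by two numbers. The first measures the size of the bundles relative to $e^\tau$, and the second measures how many there are.

\begin{definition}
Let $w\ge U>0$ and $T=\log(R/w)$. A \emph{$(w,U)$-stock} is a family of pairwise disjoint bundles, available at some time $\sigma\in[0,T-U]$, such that every bundle has exactly $we^\sigma$ vertices and there are at least $e^Un/R^2$ bundles of each colour.
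\end{definition}

All parameters $w,U,\sigma$ below are deterministic and independent of $n$. If a phase starts from a stock, its bundles have nominal size $we^\tau=Re^{\tau-T}$ at time $\tau$.

\begin{lemma}\label{lem:start}
For large $R$, whp Builder can obtain a $(w_0,U_0)$-stock with $w_0=\lfloor\frac14\log R\rfloor/e$ and $U_0=\frac1{20}\log R$.
\end{lemma}
\begin{proof}
At time $0$, create one team of each colour, consisting of $n/(20R)$ single vertices. Give all teams the same rank and run Algorithm~\ref{alg} until time $1$. No vertex ever leaves its bundle. The load is at most $e/20$, so whp $\ell M_X\le1/4$ throughout. As long as this holds, \eqref{eq:gain} shows that a bundle with $j$ vertices grows at rate at least $j/2$. Only one bundle grows at a time, so by thinning we can couple the sizes of the bundles to dominate independent Yule processes of rate $1/2$.

Set $s=\lfloor\frac14\log R\rfloor$. Since $1-e^{-1/2}>1/3$, whp each colour has at least $3^{-s}n/(20R)\ge e^{U_0}n/R^2$ bundles of size at least $s$ at time $1$. Trim them to size $s$. The conditions $w_0\ge U_0$ and $1\le\log(R/w_0)-U_0$ hold for large $R$.
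\end{proof}

The following lemma is the main step. We divide the stock into groups which become numerous at different times, and give higher rank to the groups needed later. A group is then slowed down appreciably only in the last few units of time before it is used. Every group yields the same number of doubled bundles.

\begin{lemma}\label{lem:double}
There is an absolute constant $U^*$ such that the following holds for $U\ge U^*$. From a $(w,U)$-stock, whp Builder can obtain a $(w',U')$-stock with
\[
2(1-11U^{-1/20})w\le w'\le2w\qquad\text{and}\qquad U'=\tfrac12\log U .
\]
\end{lemma}
\begin{proof}
Set $\eps=U^{-1/20}\le1/100$ and $T=\log(R/w)$. Let $I$ be the set of integers in $[U/3,U-1]$, so that $U/2\le|I|\le U$. For each $k\in I$ and each colour $i$, form a team $X_{k,i}$ from
\[
N_k=\frac{\eps e^kn}{4R^2}
\]
bundles of the stock. There are enough bundles for this, and we discard the others. The rank of $X_{k,i}$ depends only on $k$ and is strictly decreasing in $k$. For each colour, also create an empty team called the \emph{collector}. The collectors share a rank higher than all the others.

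Run Algorithm~\ref{alg}. For each $k\in I$, at time $\tau_k=T-k$ Builder will transfer
\[
q=\frac{\eps^5n}{1000R^2}
\]
new bundles from $X_{k,i}$ to the collector of colour $i$. Each will have $2s_k$ vertices, where
\[
z_k=we^{\tau_k}=Re^{-k}\qquad\text{and}\qquad s_k=\lfloor(1-5\eps)z_k\rfloor .
\]
Note that $z_k\ge w\ge1/\eps$. At any later time $\tau$, these new bundles have nominal size between $2(1-6\eps)we^\tau$ and $2we^\tau$. The phase ends after the last transfer, at time $\sigma'=T-\min I\le T-U/3$.

\paragraph{The loads.} Throughout the phase, the collectors have load at most
\[
R\cdot|I|\cdot\frac qn\cdot2Re^{-U/3}\le Ue^{-U/3}\le\eps/2 .
\]
The other teams of rank at least that of $X_{k,i}$ contribute to its load at time $\tau_k$ at most
\[
\sum_{k'\in I,\,k'\le k}\frac{RN_{k'}z_k}n\le\frac\eps4\sum_{k'\le k}e^{k'-k}\le\eps/2 .
\]
So $X_{k,i}$ has load at most $\eps$ at time $\tau_k$.

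\paragraph{The transfers.} Since $\tau_k-\eps\ge T-U$, Lemma~\ref{lem:harvest} applies to $X_{k,i}$ at time $\tau_k$. It provides $B=\eps N_k$ blocks of size $s_k$ and a binomial random graph on them, whose average degree tends to
\[
\lambda=\frac{\eps^3e^ks_k^2}{8R^2}\le1 .
\]
Using $s_k\ge(1-6\eps)Re^{-k}$, we get
\[
\lambda B=\frac{\eps^5e^{2k}s_k^2\,n}{32R^4}\ge\frac{\eps^5n}{40R^2}.
\]
By Lemma~\ref{lem:ER}, whp this graph has a matching of size at least $\lambda B/15\ge q$. The union of two matched blocks is a bundle of colour $i$ with $2s_k$ vertices. Hence whp all the planned transfers can be made.

\paragraph{The new stock.} Set $z'=2we^{\sigma'}$. At time $\sigma'$, each collector has $|I|q$ bundles. By Lemma~\ref{lem:growth}, whp their total size is at least
\[
(1-2\eps)(1-6\eps)|I|qz'-o(n)\ge(1-9\eps)|I|qz' .
\]
Cut them into bundles of size $s'=\lfloor(1-10\eps)z'\rfloor$, losing fewer than $s'$ vertices from each. For large $U$, the number of bundles obtained in each colour is at least
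\[
\eps|I|q\ge\frac{U^{7/10}n}{2000R^2}\ge\frac{e^{U'}n}{R^2}.
\]
The number $w'=s'e^{-\sigma'}$ lies between $2(1-11\eps)w$ and $2w$, and in particular $w'\ge U'$. Finally,
\[
\sigma'\le T-U/3\le T-\log2-U'\le\log(R/w')-U' ,
\]
so these bundles form a $(w',U')$-stock.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(\ref{pt:upper})]
Start with the stock from Lemma~\ref{lem:start}, and apply Lemma~\ref{lem:double} as long as $U_j\ge U^*$. Whp this produces $(w_j,U_j)$-stocks for $j=0,\dots,J$, where $U_{j+1}=\frac12\log U_j$ and $U_J<U^*$.

We may take $U^*$ so large that, for all $j<J$, we have $4U_{j+1}\ge\log(4U_j)$ and $U_{j+1}^{-1/20}\ge2U_j^{-1/20}$. The first inequality gives
\[
J\ge\log^*(4U_0)-\log^*(4U^*)\ge\log^*R-O(1),
\]
where here and below the implied constants are absolute. The second gives $\sum_{j<J}U_j^{-1/20}\le2(U^*)^{-1/20}$, and hence $w_J\ge2^{J-1}w_0$ for large $U^*$. Consequently,
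\[
T:=\log(R/w_J)\le\log R-\log\log R-J\log2+O(1)\le t(R)+O(1).
\]

It remains to merge the last stock into giants. Set $\eps=1/100$ and $\gamma=\eps^4/5$. Form one team of each colour from $N=\gamma n/R^2$ bundles of this stock, give all teams the same rank and run Algorithm~\ref{alg} until time $\tau=T+\log(\eps/\gamma)$. At this time the bundles have nominal size $z=R\eps/\gamma$, and the load is $RNz/n=\eps$.

In each colour, Lemma~\ref{lem:harvest} provides $\eps N$ blocks of size $s\ge0.94z$ and a binomial random graph on them. Its average degree tends to
\[
\frac{\eps^2Ns^2}{2n}\ge\frac{0.94^2\,\eps^4}{2\gamma}>2 .
\]
By Lemma~\ref{lem:ER}, whp it has a component containing at least half of the blocks. Every block lies in a single component of its colour. Thus, at time $\tau\le t(R)+O(1)$, whp every colour has a component of order at least $\eps Ns/2\ge0.47\eps^2n/R$.
\end{proof}

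\end{document}
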